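\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[mathscr]{euscript}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bpd}{\bar\partial}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
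\newcommand{\cM}{\mathscr{M}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title[ROTATING VAIDYA SPACETIMES]
{Rotating Vaidya Spacetimes: Pure Radiation Between Two Kerr Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 83C20, 83C57; Secondary 32V05, 35H20}
\keywords{Vaidya metric, Kerr metric, null dust, shearfree null congruence,
CR geometry, H\"ormander operator}

\begin{document}

\begin{abstract}
We construct rotating counterparts of the Vaidya metric. They are smooth
solutions of the Einstein equations with null dust of strictly positive
density, regular on the whole sphere of directions, which tend to one
Kerr metric at early times and to another at late times. The two pairs
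of Kerr parameters may be prescribed freely, subject to $0<a_-<a_+$ and
$0<m_+a_+<m_-a_-$. In particular, the rotation need not be small.
We also show that Vaidya metrics with a general decreasing mass function
can be set in rotation. The proof transfers the reduced field equation
to $\bR\times\bS^3$, where its degeneracy at the equator disappears, and
solves it by a global version of the contraction and subelliptic
regularity argument of Ganji \cite{Ganji}.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:introduction}

The Einstein equations for an algebraically special spacetime with
twisting rays reduce to equations on the space of rays, which is a
three-dimensional CR manifold. This reduction goes back to Kerr
\cite{Kerr} and to \cite{DKS,RRZ}, and its CR form was developed in
\cite{LNT,HLN}. It allows for pure radiation, or null dust, travelling
along the rays. The field equations are then
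\begin{equation}\label{eq:dust}
 \Ric(g)=\Phi\,\omega\otimes\omega,
\end{equation}
where $\omega$ is a null one-form. The usual energy conditions hold
exactly when $\Phi\ge0$.

The basic solution of \eqref{eq:dust} is the Vaidya metric \cite{Vaidya},
\begin{equation}\label{eq:vaidya}
 R^2g_{\bS^2}-2\,\dd t\,\dd R-\Big(1-\frac{2m(t)}{R}\Big)\dd t^2,
 \qquad \Ric=-\frac{2m'(t)}{R^2}\,\dd t^2 .
\end{equation}
Since the decreasing function $m$ is arbitrary, it joins any
Schwarzschild metric to any lighter one. The \emph{rotating Vaidya
problem} asks for solutions of \eqref{eq:dust} with $\Phi\ge0$ which
play the same part for the Kerr family.

To describe the metrics we use, let $(\theta,\varphi)$ be polar
coordinates on the unit sphere and put
\[
 x=\cos\theta,\qquad y=1-x^2 .
\]
The one-forms $\dd x$ and $y\,\dd\varphi$ are smooth on $\bS^2$.
Products of one-forms are symmetrised. The Kerr metric with mass $m$
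and angular momentum $ma$ is
\begin{equation}\label{eq:kerr}
 \begin{aligned}
 g_{m,a}={}&(R^2+a^2x^2)g_{\bS^2}
 -2(\dd t+ay\,\dd\varphi)(\dd R-ay\,\dd\varphi)\\
 &-\Big(1-\frac{2mR}{R^2+a^2x^2}\Big)(\dd t+ay\,\dd\varphi)^2 .
 \end{aligned}
\end{equation}
On $\cM=\bR\times(0,\infty)\times\bS^2$, with coordinates $u$ and $r$ on
the first two factors, we consider
\begin{equation}\label{eq:metric}
 \begin{aligned}
 g&=\frac{r^2+\Sigma^2}{w^2}\,g_{\bS^2}
 -2\omega\big(\dd r+\Re\Omega\,\dd x+\Im\Omega\,y\,\dd\varphi+H\omega\big),\\
 \omega&=\dd u+\Re\ell\,\dd x+\Im\ell\,y\,\dd\varphi .
 \end{aligned}
\end{equation}
The coefficients $\Sigma,\Omega,H$ are determined, through
\eqref{eq:coefficients} below, by three functions of $(u,x)$: a positive
function $w$ and complex functions $\ell$ and $F$. The constant values
\begin{equation}\label{eq:kerr-data}
 w=a,\qquad \ell=\I,\qquad F=ma^3
\end{equation}
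give $g_{m,a}$ with $t=au$ and $R=r/a$. We say that $g$ \emph{tends to
$g_{m,a}$ in $C^j$} as $u\to\pm\infty$ if its translates in $u$ converge
to this metric in $C^j$ on compact subsets of $\cM$.

The rotating Vaidya problem has been studied since about 1970.
Replacing $m$ by $m(t)$ in \eqref{eq:kerr} gives the Kerr--Vaidya metric
\cite{MT,CK}; see also \cite{VP}. For $a\ne0$ and nonconstant $m$ it does
not satisfy \eqref{eq:dust}, and it violates the null energy condition
\cite{DT}. The Robinson--Trautman solutions of \eqref{eq:dust}, which
include Kinnersley's photon rocket \cite{Kinnersley}, contain arbitrary
functions but have no twist. Explicit twisting solutions are also known,
among them the radiating Kerr metric of Kramer and the Kerr--Schild
fields of Herlt \cite{Herlt}; see \cite[Chapters~30 and~32]{SKMHH}, and
\cite{NT} for asymptotic flatness. We know of no earlier solution with
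$\Phi>0$ which is regular on the whole sphere and has a rotating Kerr
limit at both ends.

The closest existence theorem is due to Ganji \cite{Ganji}. He proved
that every smooth, locally embeddable, strictly pseudoconvex CR
three-manifold lifts locally to a solution of \eqref{eq:dust}, with any
cosmological term. His method is to fix the CR data and regard the
remaining field equation as a semilinear equation for a H\"ormander
operator. A bound for the inverse of this operator on a small control
ball gives an $L^\infty$ contraction near a positive constant, and the
estimates of Rothschild and Stein \cite{RS} make the fixed point smooth.
The lifts obtained in this way are local, and the sign of $\Phi$ is not
controlled.

We follow this plan on the whole of $\bR\times\bS^2$. There are three new
difficulties. First, the twist of the Kerr congruence changes sign at
the equator, where strict pseudoconvexity fails and the leading
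coefficient of the scalar equation vanishes. Secondly, the linearised
operator has no bounded inverse on an infinite time interval. Thirdly,
$\Phi$ involves four derivatives of the solution and tends to zero at
both ends, so its sign is sensitive to small errors.

The first difficulty is removed by the observation that, for
equatorially symmetric data, the equation divided by the twist is a
regular H\"ormander equation on $\bR\times\bS^3$. For the second, we let
one function of $u$ in the CR data be an additional unknown, which gives
a bounded right inverse. Slow variation in $u$ then takes the place of
the small radius in \cite{Ganji}. For the third, we prescribe the
radiation to first order and carry out the contraction in a norm
weighted by its size. The main result is the following.

\begin{theorem}\label{thm:main}
Let $m_\pm$ and $a_\pm$ be positive numbers with
\begin{equation}\label{eq:range}
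 a_-<a_+,\qquad m_+a_+<m_-a_-,
\end{equation}
and let $j\ge2$. There is a smooth axisymmetric Lorentzian metric $g$ on
$\cM$, of the form \eqref{eq:metric}, with the following properties.
\begin{enumerate}
\item It satisfies \eqref{eq:dust} with $\Phi>0$ at every point.
\item It tends to $g_{m_\pm,a_\pm}$ in $C^j$ as $u\to\pm\infty$.
\item The metric $r^{-2}g$ extends smoothly and nondegenerately to a
null infinity $\bR\times\bS^2$ at $r=\infty$.
\item The field $\partial_r$ generates a shearfree congruence of null
geodesics, which is twisting off the equator, and $g$ has Petrov type
$\mathrm{II}$ or $\mathrm{D}$ everywhere.
\end{enumerate}
\end{theorem}

We deduce this from a statement in which the whole history of the
radiation is prescribed. Write $\av{f}=\frac12\int_{-1}^1f\,\dd x$ for the
spherical mean.

\begin{definition}\label{def:history}
A \emph{radiation history} consists of smooth positive functions
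$N(\tau,x)$, $m(\tau)$, $a(\tau)$, for $\tau\in\bR$ and $|x|\le1$, such that
$N$ is even in $x$, $\inf m>0$, and
\begin{equation}\label{eq:balance}
 m'=-\av{N},\qquad (ma)'=-a\av{yN}.
\end{equation}
We require a smooth integrable weight $\rho(\tau)>0$ such that
$N\ge\rho$, and such that $N$, and each derivative of $N$ and of $\rho$,
is bounded by a constant multiple of $\rho$. The history is
\emph{isotropic} if $N$ does not depend on $x$.
\end{definition}

Equations \eqref{eq:balance} are the balance laws for energy and angular
momentum, since a principal null ray of the Kerr metric carries angular
momentum $ay$ per unit energy. The second is equivalent to
$ma'=a\av{x^2N}$. Hence $m$ and $a$ have positive limits $m_\pm$ and
$a_\pm$, and these satisfy \eqref{eq:range}. Also $\rho$ tends to zero at
both ends.

\begin{theorem}\label{thm:history}
Fix a radiation history and $j\ge2$. There are $\eps_0,C>0$ with the
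following property. Let $0<\eps<\eps_0$. Let $\mu=1$ or, if the history is
isotropic, let $\mu\ge1$ be arbitrary. Then there are smooth $w,\ell,F$
for which \eqref{eq:metric} has properties \textup{(1)}, \textup{(3)} and
\textup{(4)} of Theorem~\ref{thm:main}, with $\Phi=2n/(r^2+\Sigma^2)$ and
\begin{equation}\label{eq:estimates}
 \begin{gathered}
 |w-a|+|\ell-\I|\le C\eps\rho,\qquad |F-\mu ma^3|\le C\eps\mu,\\
 |n-\eps\mu a^3N|\le C\eps^2\mu\rho .
 \end{gathered}
\end{equation}
Here the history is evaluated at $\tau=\eps u$, and the first line also
holds for derivatives in $(u,x)$ of order at most $j$. The metric tends
in $C^j$ to $g_{\mu m_-,a_-}$ as $u\to-\infty$ and to $g_{m_*,a_+}$ as
$u\to+\infty$, where $|m_*-\mu m_+|\le C\eps$.
\end{theorem}

For $\mu=1$ the radiation is slow and the rotation is arbitrary. Taking
$\mu=1/\eps$ gives the opposite regime.

\begin{corollary}\label{cor:vaidya}
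Let $m(t)$ be smooth and bounded on $\bR$, with $\inf m>0$ and $m'<0$, and
let each derivative of $m'$ be bounded by a multiple of $|m'|$. For all
small $\eps>0$ there is a smooth solution of \eqref{eq:dust} on $\cM$
with $\Phi>0$ which tends at the two ends to Kerr metrics with rotation
parameters $\eps\,m(\pm\infty)^{-1/3}$. As $\eps\to0$, these metrics and
their Ricci tensors converge locally uniformly, in suitable coordinates,
to those in \eqref{eq:vaidya}.
\end{corollary}

The solutions are exact but are not given in closed form, and they
reach the Kerr metrics only asymptotically. We do not claim that
\eqref{eq:range} is necessary for solutions which vary rapidly.
Section~\ref{sec:geometry} records the curvature reduction and treats
the equator. Section~\ref{sec:analysis} contains the linear theory and
the regularity lemma. The theorems and the corollary are proved in
Section~\ref{sec:proof}.

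\section{CR data and curvature reduction}\label{sec:geometry}

We start from the classical reduced equations, in a form which does not
require the twist to be nonzero, and then impose axial and equatorial
symmetry.

\subsection{The reduced field equations}

Let $P>0$ and $L,F$ be smooth functions of $(u,\zeta)$ on an open subset
of $\bR\times\bC$, with $L$ and $F$ complex. The CR structure is given by
$\partial=\partial_\zeta-L\partial_u$. Subscripts denote partial
derivatives. Put
\[
 \begin{gathered}
 \omega=\dd u+L\,\dd\zeta+\bar L\,\dd\bar\zeta,\qquad
 \Sigma=P^2\Im\bpd L,\qquad G=\bpd\log P-\bar L_u,\qquad
 K=2P^2\Re\partial G,\\
 W=-(r+\I\Sigma)L_u+\I\partial\Sigma,\qquad
 H=\frac K2-r(\log P)_u-\Re\frac{F}{r+\I\Sigma}.
 \end{gathered}
\]
The next statement is taken from \cite[\S29.1 and Chapter~30]{SKMHH},
where $F$ is written $m+\I M$.

\begin{theorem}[\cite{SKMHH}]\label{thm:reduction}
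Suppose that
\begin{align}
 \partial F&=3L_uF,\label{eq:first-order}\\
 \Im F&=\Sigma K+P^2\Re\big[\partial\bpd\Sigma-2\bar L_u\partial\Sigma
        -\Sigma\,\partial_u\partial\bar L\big].\label{eq:second-order}
\end{align}
Then the metric
\[
 g=\frac{2(r^2+\Sigma^2)}{P^2}\,\dd\zeta\,\dd\bar\zeta
   -2\omega\big(\dd r+W\dd\zeta+\bar W\dd\bar\zeta+H\omega\big)
\]
satisfies \eqref{eq:dust} with $\Phi=2n/(r^2+\Sigma^2)$, where $n$ is the
real function
\begin{equation}\label{eq:n-general}
 n=P^4(\partial+2\bar G)\,\partial\big(\bpd G+G^2\big)-P^3(P^{-3}F)_u .
\end{equation}
The null field $\partial_r$ is geodesic and shearfree, and is twisting
where $\Sigma\ne0$. The Weyl scalars satisfy $\Psi_0=\Psi_1=0$ and
$\Psi_2=-F/(r+\I\Sigma)^3$.
\end{theorem}

\subsection{Axial symmetry}

Let $w>0$ and $\ell,F$ be smooth on $\bR\times[-1,1]$. Set
$D=\partial_x-\ell\partial_u$ and
\begin{equation}\label{eq:coefficients}
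 \begin{gathered}
 S=\tfrac12\Im\bar D(y\ell),\qquad \Sigma=w^2S,\qquad
 \gamma=\bar D\log w-\bar\ell_u,\\
 K=w^2\big(1+\Re D(y\gamma)\big),\qquad
 \Omega=-(r+\I\Sigma)\ell_u+\I D\Sigma,\\
 H=\frac K2-\frac{rw_u}{w}-\Re\frac{F}{r+\I\Sigma}.
 \end{gathered}
\end{equation}
With these coefficients, \eqref{eq:metric} is a smooth Lorentzian metric
on all of $\cM$, including the axis. Define a real linear operator by
\begin{align}
 \cL w&=2\Re\big[S\,D(y\bar Dw)+y(DS-\ell_uS)\bar Dw\big]+Vw,
   \label{eq:L}\\
 V&=S+\tfrac12\Re\big[D(y\bar DS)-2y\bar\ell_uDS
        -3S\,D(y\bar\ell_u)+yS|\ell_u|^2\big].\label{eq:V}
\end{align}

\begin{proposition}\label{prop:axial}
Let $B(u)>0$ and $h(u,x)$ be smooth real functions, and put
\begin{equation}\label{eq:CR-data}
 e=\frac{B_u}{3B},\qquad q=h_u+e(x+h),\qquad
 \ell=\frac{\I(1+h_x)}{1+\I q},\qquad F=B(1+\I q)^3 .
\end{equation}
If $w>0$ is a smooth solution of
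\begin{equation}\label{eq:scalar}
 \cL w=\frac{\Im F}{w^3},
\end{equation}
then \eqref{eq:metric} satisfies \eqref{eq:dust} with
$\Phi=2n/(r^2+\Sigma^2)$, where
\begin{equation}\label{eq:n}
 n=\frac{w^4}{4}(D+2\bar\gamma)\,D\big(y^2(\bar D\gamma+\gamma^2)\big)
   -F_u+\frac{3Fw_u}{w}.
\end{equation}
It has property \textup{(3)} of Theorem~\ref{thm:main} and is of Petrov
type $\mathrm{II}$ or $\mathrm{D}$. The congruence generated by
$\partial_r$ is geodesic and shearfree, and is twisting where $S\ne0$.
\end{proposition}

\begin{proof}
Let $\zeta=\sqrt2\tan(\theta/2)\e^{\I\varphi}$ and $P_0=1+|\zeta|^2/2$. Then
$g_{\bS^2}=2P_0^{-2}\dd\zeta\,\dd\bar\zeta$ and
$x_\zeta=-\bar\zeta/P_0^2$. Apply Theorem~\ref{thm:reduction} with
$P=P_0w$ and $L=\ell x_\zeta$. For a complex function $f(u,x)$ we have
\[
 \begin{gathered}
 \partial f=x_\zeta Df,\qquad 2P_0^2|x_\zeta|^2=y,\qquad
 2P_0^2\,\partial(x_{\bar\zeta}f)=D(yf),\\
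 fx_\zeta\,\dd\zeta+\bar fx_{\bar\zeta}\,\dd\bar\zeta
   =\Re f\,\dd x+\Im f\,y\,\dd\varphi .
 \end{gathered}
\]
Moreover, $G=\bpd\log P_0+x_{\bar\zeta}\gamma$ and
$2P_0^2\partial\bpd\log P_0=1$. These identities give \eqref{eq:metric} and
\eqref{eq:coefficients}. They turn \eqref{eq:second-order} into
\[
 \Im F=\Sigma K+\tfrac12w^2\Re\big[D(y\bar D\Sigma)-2y\bar\ell_uD\Sigma
       -\Sigma D(y\bar\ell_u)+y\Sigma|\ell_u|^2\big].
\]
Substitute $\Sigma=w^2S$. The terms in $|Dw|^2$ cancel, and the right side
becomes $w^3\cL w$.

As in \cite{LNT,Ganji}, we solve \eqref{eq:first-order} by means of a CR
function. Choose $U(u)$ with $U_u=B^{1/3}$ and let $\chi=U+\I U_u(x+h)$.
Then $\chi_u=U_u(1+\I q)$ and $D\chi=0$. Differentiation in $u$ gives
$D\chi_u=\ell_u\chi_u$, so $F=\chi_u^3$ satisfies \eqref{eq:first-order}.

Since $\bpd^2P_0=0$ and $\bpd(P_0^2x_{\bar\zeta})=0$, we have
$\bpd G+G^2=x_{\bar\zeta}^2\,\Theta$ with $\Theta=\bar D\gamma+\gamma^2$.
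Hence
\[
 2P_0^2\,\partial(\bpd G+G^2)=x_{\bar\zeta}\,(yD\Theta-4x\Theta)
   =x_{\bar\zeta}\,y^{-1}D(y^2\Theta),
\]
and \eqref{eq:n-general} becomes \eqref{eq:n}. The curvature statements
hold in the chart $\zeta\in\bC$ and extend to the remaining pole by
continuity. The Petrov type follows from $F\ne0$.

Finally, put $s=1/r$. The functions $s^2\Omega$ and $s^2H$ are smooth at
$s=0$ and vanish there. Thus $s^2g$ is smooth at $s=0$, where it equals
$w^{-2}g_{\bS^2}+2\omega\,\dd s$.
\end{proof}

An elementary solution of \eqref{eq:scalar} has $h=0$, $B$ constant and
$w$ affine in $u$. It appears to be Kramer's metric. Unless $w$ is
constant, it exists only on a half-line in $u$ and has no Kerr limit.

\subsection{The equator}

For $\ell=\I$ we find $S=-x$, $V=0$ and $\cL=-2x\cA$, where
\begin{equation}\label{eq:model}
 \cA=\Delta+y\partial_u^2,\qquad \Delta=x^{-1}\partial_x\,xy\,\partial_x .
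\end{equation}
We remove the singularity at $x=0$ by adding a dimension, a device
familiar from axially symmetric potential theory \cite{Weinstein}.
On the unit sphere $\bS^3\subset\bR^4$, with coordinates
$(x_1,x_2,y_1,y_2)$, set
\[
 x^2=x_1^2+x_2^2,\qquad y=y_1^2+y_2^2 .
\]
Functions of $(u,x)$ which are even in $x$ correspond to functions on
$\bR\times\bS^3$ which are \emph{invariant} under rotations of the two
coordinate planes. Smoothness is the same on both sides. More precisely,
$C^{2j}$ bounds on either side give $C^j$ bounds on the other
\cite{Whitney}. Under this correspondence $\Delta$ is the Laplacian of
$\bS^3$.

Let $X_1,X_2,X_3$ be a left-invariant orthonormal frame on $\bS^3$, and
let $X_4=y_1\partial_u$ and $X_5=y_2\partial_u$. Then
\begin{equation}\label{eq:squares}
 \cA=X_1^2+\dots+X_5^2,\qquad
 \partial_u=y_1X_4+\sum_{b=1}^3(X_by_1)[X_b,X_4].
\end{equation}
Thus $\cA$ is a H\"ormander operator of step two. We shall use the
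operators
\[
 E_0=1,\quad E_1=\partial_u,\quad E_2=xy\partial_x,\quad E_3=\Delta,\quad
 E_4=y\partial_u^2,\quad E_5=xy\partial_x\partial_u .
\]
On invariant functions,
\[
 E_2=-\tfrac12\sum_{b=1}^3(X_by)X_b,\qquad
 E_5=-\sum_{b=1}^3\sum_{l=1}^2(X_by_l)X_{3+l}X_b .
\]
Hence each $E_\nu$ has order at most two in the fields $X_b$, with smooth
coefficients independent of $u$. We also write
$\Delta_2=\partial_x\,y\,\partial_x$ for the axisymmetric Laplacian of
$\bS^2$.

\begin{lemma}\label{lem:equator}
Let $\ell=\I+z=\alpha+\I\beta$, with $\alpha$ odd and $\beta$ even in $x$.
Then $S$ and $V$ are odd, and on even functions
\begin{equation}\label{eq:expansion}
 -\frac{1}{2x}\,\cL=\cA+\sum_{\nu=0}^5p_\nu E_\nu ,
\end{equation}
with smooth even coefficients $p_\nu$. The following assertions hold.
\begin{enumerate}
\item Each $p_\nu$ vanishes for $z=0$. It is formed from $\Re z$, $\Im z$
and polynomials in $x$ by sums, products, differentiation and division
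of odd functions by $x$.
\item We have $p_0=-V/(2x)$ and
\begin{equation}\label{eq:V-linear}
 V=\tfrac14(\Delta_2+2)\,\partial_x(y\Im z)+V_1(z_u)+V_2(z).
\end{equation}
Here $V_1$ is a real-linear differential operator, $V_2$ is a
differential polynomial in $z,\bar z$ with no terms of degree less than
two, and the coefficients of both are polynomials in $x$.
\item If $S/x$ and $\beta$ have no zeros, then $\cL/(2S)$ agrees on
invariant functions with a smooth operator
$\sum_{b=1}^5\tilde X_b^2+\tilde X_0+p$ on $\bR\times\bS^3$, where
$\tilde X_1,\dots,\tilde X_5$ and their first brackets span every tangent
space.
\end{enumerate}
\end{lemma}

\begin{proof}
The involution $f(u,x)\mapsto\overline{f(u,-x)}$ sends $\ell$ to $-\ell$
and anticommutes with $D$ and $\bar D$. It therefore fixes
$\bar D(y\ell)$, so $S$ is odd. It changes the sign of the bracket in
\eqref{eq:V}, so $V$ is odd.

Write $S=-xS_1$ and $D=Y-\I T$, where $Y=\partial_x-\alpha\partial_u$ and
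$T=\beta\partial_u$. Then \eqref{eq:L} reads
\begin{align*}
 -\frac{\cL w}{2x}={}&S_1\big[x^{-1}Y(xyYw)+yT^2w\big]
   +y(YS_1-\alpha_uS_1)Yw\\
   &+y(TS_1+\beta_uS_1)Tw-\frac{V}{2x}\,w,
\end{align*}
and
\[
 x^{-1}Y(xyYw)=\Delta w-\frac{2\alpha}{x}E_5w+\alpha^2E_4w
   +\big(y\alpha\alpha_u-x^{-1}\partial_x(xy\alpha)\big)E_1w .
\]
Since $YS_1-\alpha_uS_1$ is odd, the term containing it is a combination
of $E_1w$ and $E_2w$ with smooth even coefficients. This proves
\eqref{eq:expansion} and (1).

To first order in $z$ we have $S=-x+s_1$, where
$s_1=\frac12\partial_x(y\Im z)+\frac12y\Re z_u$. Insert this in
\eqref{eq:V}. The linear terms with no $u$-derivative are those of
$s_1+\frac12\Delta_2s_1$, which gives (2).

The second-order part of $\cL/(2S)$ is
$\Delta-2(\alpha/x)E_5+|\ell|^2E_4$. It is also the second-order part of
$\sum\tilde X_b^2$ for
\[
 \tilde X_b=X_b+\frac{\alpha}{2x}(X_by)\partial_u\quad(b=1,2,3),\qquad
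 \tilde X_{3+l}=\beta y_l\partial_u\quad(l=1,2).
\]
These fields span where $y>0$. Where $y=0$, we have
$[\tilde X_b,\tilde X_4]=\beta(X_by_1)\partial_u$, which is nonzero for some
$b\le3$. This proves (3).
\end{proof}

\section{Bounded solvability and regularity}\label{sec:analysis}

We use two consequences of \cite[Theorems~16 and~18]{RS}. Suppose that
smooth real vector fields $Y_1,\dots,Y_d$ and their first brackets span
every tangent space. Let $Y_0$ be another smooth real field, and let
$f\in L^2_{\mathrm{loc}}$. For every integer $k\ge0$,
\begin{equation}\label{eq:RS-a}
 \Big(\sum_{b\ge1}Y_b^2+Y_0\Big)f\in W^{k,2}_{\mathrm{loc}}
 \quad\Longrightarrow\quad f\in W^{k+1,2}_{\mathrm{loc}} .
\end{equation}
Further, write $Y_J$ for a product of $|J|$ of the fields
$Y_1,\dots,Y_d$. If $Y_J\sum_{b\ge1}Y_b^2f\in L^2_{\mathrm{loc}}$ for all
$|J|\le k$, then $Y_Jf\in L^2_{\mathrm{loc}}$ for all $|J|\le k+2$.

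Let $\cX_k$ be the Banach space of real invariant functions on
$\bR\times\bS^3$ with finite norm
\[
 \|f\|_k=\sup_{u_0\in\bR}\ \sum_{|J|\le k}
   \|X_Jf\|_{L^2((u_0-1,u_0+1)\times\bS^3)} .
\]
These spaces take the place of $L^\infty$. The operators $E_\nu$ map
$\cX_{k+2}$ boundedly to $\cX_k$. By \eqref{eq:squares}, an ordinary
derivative of order $j$ has order at most $2j$ in the $X_b$. Sobolev
embedding in dimension four therefore gives
\begin{equation}\label{eq:embedding}
 \|f\|_{C^j(\bR\times\bS^3)}\le C\|f\|_{2j+6}.
\end{equation}
By this estimate and the Leibniz rule, $\cX_k$ is a Banach algebra for
$k\ge12$, up to an equivalent norm.

The second regularity statement above, together with the closed graph
theorem, gives an interior estimate for $\cA$ on a slab. Since $\cA$ and
the $X_b$ are invariant under translation in $u$, it follows that
\begin{equation}\label{eq:RS-b}
 \|v\|_{k+2}\le C_k\big(\|\cA v\|_k+\|v\|_0\big)
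\end{equation}
whenever the right side is finite.

The first lemma is the bootstrap of \cite[Lemma~3.1]{Ganji} in the
present setting.

\begin{lemma}\label{lem:bootstrap}
In Proposition~\ref{prop:axial}, let $h$ be odd in $x$, and suppose that
$S/x$ and $\Im\ell$ have no zeros. Then every positive solution
$w\in\cX_{12}$ of \eqref{eq:scalar} is smooth.
\end{lemma}

\begin{proof}
The functions $q$, $\Re\ell$ and $\Im F$ are odd, and $\Im\ell$ is even.
By Lemma~\ref{lem:equator}(3), the equation can be written as
\[
 \Big(\sum_{b=1}^5\tilde X_b^2+\tilde X_0\Big)w
   =-pw+\frac{\Im F}{2S}\,w^{-3},
\]
with smooth coefficients on $\bR\times\bS^3$. We have
$w\in W^{6,2}_{\mathrm{loc}}$. If $w\in W^{k,2}_{\mathrm{loc}}$ with $k\ge3$,
then $w$ is continuous and positive, and the right side also lies in
$W^{k,2}_{\mathrm{loc}}$. By \eqref{eq:RS-a},
$w\in W^{k+1,2}_{\mathrm{loc}}$. Induction completes the proof.
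\end{proof}

The equation $\cA v=1$ has no bounded solution. The next theorem shows
that a slowly varying function of $u$ alone removes the obstruction.

\begin{theorem}\label{thm:inverse}
For every sufficiently small $\eta>0$ there is a linear map
$\cG_\eta:f\mapsto(v,c)$, defined on $\cX_0$, such that $v$ is invariant,
$c$ is a smooth real function of $u$, and
\[
 \cA v+c=f .
\]
For all $k,l\ge0$ it satisfies
\begin{equation}\label{eq:inverse-bounds}
 \|v\|_{k+2}\le C_{k,\eta}\|f\|_k,\qquad
 \sup_{\bR}|\partial_u^lc|\le C_l\,\eta^l\|f\|_0 ,
\end{equation}
where $C_l$ does not depend on $\eta$.
\end{theorem}

\begin{proof}
Let $\mathsf H$ be the space of invariant complex $L^2$ functions on
$\bS^3$. After Fourier transformation in $u$, the operator $-\cA$ becomes
$A(\xi)=-\Delta+\xi^2y$, which is self-adjoint on the domain of $\Delta$
in $\mathsf H$.

The Poincar\'e inequality gives $A(1)\ge c_0>0$, and so
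$A(\xi)\ge c_0\min(1,\xi^2)$. Since $0\le\xi^2y\le A(\xi)$,
\[
 \|\partial_\xi A^{-1}\|=2|\xi|\,\|A^{-1}yA^{-1}\|
   \le2|\xi|^{-1}\|A^{-1}\| .
\]
Thus $A^{-1}$ and its first derivative are bounded away from $\xi=0$.

Near $\xi=0$, consider the map $(v,c)\mapsto-A(\xi)v+c$, where $v$ lies in
the domain of $\Delta$ and has mean zero, and $c\in\bC$. At $\xi=0$ this is
an isomorphism onto $\mathsf H$. It therefore has an inverse
$(G_0(\xi),G_1(\xi))$, depending smoothly on $\xi$, for $|\xi|\le2\eta_0$,
where $\eta_0>0$ is fixed.

Choose an even smooth function $\psi$ supported in $[-1,1]$ and equal to
one on $[-\frac12,\frac12]$. For $\eta\le\eta_0/2$ define
\[
 \hat v=\psi(\xi/\eta)G_0\hat f-\big(1-\psi(\xi/\eta)\big)A^{-1}\hat f,
 \qquad \hat c=\psi(\xi/\eta)G_1\hat f .
\]
The symbols are real and even, and $\cA v+c=f$ for
$f\in L^2(\bR;\mathsf H)$.

A symbol which is bounded together with its first derivative acts
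boundedly on $W^{1,2}(\bR;\mathsf H)$, and so does its adjoint. By duality
it acts on $W^{-1,2}(\bR;\mathsf H)$. The corresponding multiplier is
therefore bounded on $L^2((1+u^2)^{-1}\dd u;\mathsf H)$, and the identity
$\cA v+c=f$ extends to this space by density. The multiplier commutes
with translations, and $\|f\|_0$ is equivalent to the supremum of the
weighted norms of the translates of $f$. Hence
$\|v\|_0\le C_\eta\|f\|_0$.

In the same way, the function $c_1$ with
$\hat c_1=\psi(\xi/\eta_0)G_1\hat f$ satisfies $\|c_1\|_0\le C\|f\|_0$,
with $C$ independent of $\eta$. The function $c$ is the convolution of
$c_1$ with $\eta\check\psi(\eta u)$, and $\check\psi$ is a Schwartz
function. Summing over unit intervals gives the second estimate in
\eqref{eq:inverse-bounds}. The first now follows from \eqref{eq:RS-b}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first prove Theorem~\ref{thm:history}. Functions of $\tau$ are
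evaluated at $\tau=\eps u$, and a prime denotes $\partial_\tau$. For a
positive function $\Lambda(u)$, the notation $f=O(\Lambda)$ means that $f$
and each of its derivatives in $(u,x)$ is bounded by a constant multiple
of $\Lambda$. Unless stated otherwise, constants do not depend on $\eps$,
$\mu$, $\eta$ or the unknown. Division of an odd function by $x$ preserves
this relation. An even function which is $O(1)$ is a bounded multiplier
on each $\cX_k$. We fix $k=4j+22$.

\begin{proof}[Proof of Theorem~\ref{thm:history}]
\emph{Step 1: the first-order profile.}
The operator
\[
 \cQ=\Delta_2(\Delta_2+2)=\partial_x^2\,y^2\,\partial_x^2
\]
is the axisymmetric part of a self-adjoint elliptic operator on $\bS^2$.
It preserves parity, and its kernel is spanned by $1$ and $x$. Let $v_1$
be the even function with $\av{v_1}=0$ and
\begin{equation}\label{eq:v1}
 \tfrac14a\,\cQ v_1=N-\av{N}.
\end{equation}
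Put $B_0=ma^3$. We next seek an odd function $h_1$ with $\av{xh_1}=0$ and
\begin{equation}\label{eq:h1}
 \tfrac14\cQ h_1=a^{-4}B_0'\,x+2x\Delta v_1 .
\end{equation}
The right side must be orthogonal to $x$. The Legendre polynomial
$P_2=(3x^2-1)/2$ satisfies $\cQ P_2=24P_2$. Integration by parts and
\eqref{eq:v1} give
\[
 \av{2x^2\Delta v_1}=-4\av{P_2v_1}=-\frac{2}{3a}\av{P_2N}.
\]
The condition is therefore $B_0'=2a^3\av{P_2N}$. It holds, because
\eqref{eq:balance} gives
\[
 B_0'=a^3\big(m'+3ma'/a\big)=a^3\big(3\av{x^2N}-\av{N}\big).
\]
By elliptic regularity, $v_1$ and $h_1$ are $O(\rho)$, together with all
their $\tau$-derivatives. For an isotropic history $v_1=h_1=0$ and
$B_0'=0$. Thus in all cases
\begin{equation}\label{eq:mu}
 \mu B_0'=B_0',\qquad \mu h_1=h_1 .
\end{equation}

\emph{Step 2: the equation.}
Let $f\in\cX_k$ with $\|f\|_k\le\eps^{3/2}$, and let $(v,c)=\cG_\eta f$. The
number $\eta$ will be fixed in Step~3, and $\eps$ is taken small in terms
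of $\eta$. Set
\begin{equation}\label{eq:ansatz}
 w=a(1+\eps v_1+\rho v),\qquad h=\eps h_1,\qquad
 B=\mu B_0+2\int_{-\infty}^ua^4\rho\,c\,\dd u ,
\end{equation}
and define $e,q,\ell,F$ by \eqref{eq:CR-data}. Since $\rho$ is integrable
in $\tau$, the integral in \eqref{eq:ansatz} is at most
$C\eps^{-1}\|f\|_k\le C\eps^{1/2}$ in modulus. Hence $B$ is comparable with
$\mu$. Using \eqref{eq:mu} and Lemma~\ref{lem:equator}(1), we obtain
\begin{equation}\label{eq:small}
 B_u,\ e,\ q,\ z,\ p_\nu=O(\eps\rho),\qquad
 e_u=O(\eps^{3/2}\rho),\qquad Bh_u=O(\eps^2\rho).
\end{equation}
Put
\begin{equation}\label{eq:Gamma}
 \Gamma=\frac{\Im F}{2x}
 =\frac12\Big[B_u\Big(1+\frac hx\Big)+\frac{3Bh_u}{x}\Big]
   \Big(1-\frac{q^2}{3}\Big)=O(\eps\rho).
\end{equation}
By \eqref{eq:expansion}, equation \eqref{eq:scalar} follows from
$\cE(f)=0$, where
\[
 \cE(f)=\frac1{a\rho}\Big[\cA w+\sum_{\nu=0}^5p_\nu E_\nu w
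         +\frac{\Gamma}{w^3}\Big]\in\cX_k .
\]

We estimate $\cE(0)$. For $f=0$,
\[
 z=\I\eps\,\partial_xh_1+ex+O(\eps^2\rho),\qquad z_u=O(\eps^2\rho).
\]
Thus \eqref{eq:V-linear} gives $V=\frac14\eps\cQ h_1+O(\eps^2\rho)$. Also
\[
 \cA w=\eps a\Delta v_1+O(\eps^2\rho),\qquad
 \Gamma=\tfrac12\eps B_0'+O(\eps^2\rho),
\]
and $p_\nu E_\nu w=O(\eps^2\rho)$ for $\nu\ge1$. Therefore
\[
 \rho\,\cE(0)=\eps\Big[\Delta v_1-\frac{\cQ h_1}{8x}
      +\frac{B_0'}{2a^4}\Big]+O(\eps^2\rho).
\]
The bracket vanishes by \eqref{eq:h1}, so
\begin{equation}\label{eq:residual}
 \|\cE(0)\|_k\le C\eps^2 .
\end{equation}

\emph{Step 3: the contraction.}
Let a dot denote the derivative with respect to $f$ in a direction
$\dot f$ with $\|\dot f\|_k=1$. Thus $(\dot v,\dot c)=\cG_\eta\dot f$. From
\eqref{eq:inverse-bounds} and \eqref{eq:ansatz},
\[
 \dot B=O(\eps^{-1}),\qquad \dot B_u=2a^4\rho\,\dot c=O(\rho),\qquad
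 \dot B_{uu}=O\big((\eta+\eps)\rho\big).
\]
Now $\dot e=\dot B_u/(3B)-e\dot B/B$. Differentiating in $u$ and using
\eqref{eq:small}, we get
\[
 \dot e=O(\rho),\qquad \dot e_u=O\big((\eta+\eps^{1/2})\rho\big).
\]
The term $\eps^{1/2}$ comes from $e_u\dot B/B$. Next,
\[
 \dot z=\frac{(1+h_x)(x+h)}{(1+\I q)^2}\,\dot e=x\dot e+O(\eps\rho).
\]
In particular $\Im\dot z=O(\eps\rho)$ and
$\dot z_u=O((\eta+\eps^{1/2})\rho)$. Lemma~\ref{lem:equator} and
\eqref{eq:Gamma} then give
\begin{equation}\label{eq:variations}
 \dot p_\nu=O(\rho),\qquad
 \dot p_0=O\big((\eta+\eps^{1/2})\rho\big),\qquad
 \dot\Gamma=a^4\rho\,\dot c+O(\eps\rho).
\end{equation}
In the last estimate we used $\dot Bh_u=O(\eps\rho)$.

The derivative of $\cE$ is
\[
 \dot\cE=\frac1{a\rho}\Big(\cA+\sum_\nu p_\nu E_\nu\Big)(a\rho\dot v)
  +\frac1{a\rho}\sum_\nu\dot p_\nu E_\nu w
  +\frac{\dot\Gamma}{a\rho w^3}-\frac{3\Gamma\dot v}{w^4}.
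\]
We estimate its four terms in $\cX_k$. Write $C_\eta$ for constants which
may depend on $\eta$. We have $\|\dot v\|_{k+2}\le C_\eta$, and
\[
 \|w/a-1\|_k+\sum_{\nu\ge1}\|E_\nu w\|_k\le C_\eta\eps .
\]
Since $\partial_u\log(a\rho)=O(\eps)$ and $p_\nu=O(\eps)$, the first term
differs from $\cA\dot v$ by at most $C_\eta\eps$. By
\eqref{eq:variations}, the second term has norm at most
$C\eta+C_\eta\eps^{1/2}$, and the third differs from $\dot c$ by at most
$C_\eta\eps$. The fourth has norm at most $C_\eta\eps$. As
$\cA\dot v+\dot c=\dot f$, we conclude that
\[
 \|\dot\cE-\dot f\|_k\le C\eta+C_\eta\eps^{1/2}.
\]
Fix $\eta$, and then $\eps_0$, so that the right side is at most
$\frac12$. The map $f\mapsto f-\cE(f)$ then has Lipschitz constant at most
$\frac12$ on the ball $\|f\|_k\le\eps^{3/2}$. By \eqref{eq:residual} it maps
this ball to itself when $\eps_0$ is small. Its fixed point satisfies
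\begin{equation}\label{eq:fixed-point}
 \cE(f)=0,\qquad \|f\|_k\le2\|\cE(0)\|_k\le C\eps^2 .
\end{equation}

The functions $B$ and $h$ are smooth, while $w/a$, $-S/x$ and $\Im\ell$ are
uniformly close to one. By Lemma~\ref{lem:bootstrap}, $w$ is smooth.
Proposition~\ref{prop:axial} now gives a smooth solution of
\eqref{eq:dust} with properties (3) and (4).

\emph{Step 4: the radiation and the limits.}
From now on $\eta$ is fixed. By \eqref{eq:fixed-point},
\eqref{eq:inverse-bounds}, \eqref{eq:embedding} and the choice of $k$,
\begin{equation}\label{eq:w-final}
 w=a(1+\eps v_1)+O(\eps^2\rho),
\end{equation}
where the bound holds for derivatives in $(u,x)$ of order at most $j+4$.
In this step $O(\cdot)$ refers only to the derivatives which this bound
controls. Since $c=O(\eps^2)$, we also have
\[
 B=\mu B_0+O(\eps),\qquad B_u=\eps B_0'+O(\eps^2\rho),\qquad
 q_u,\ \ell_u=O(\eps^2\rho).
\]
This proves the first line of \eqref{eq:estimates}.

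We now evaluate \eqref{eq:n}. We have
\[
 \gamma=\eps\,\partial_xv_1+\I\eps a'/a+O(\eps^2\rho),\qquad
 \bar D\gamma+\gamma^2=\eps\,\partial_x^2v_1+O(\eps^2\rho).
\]
By \eqref{eq:v1}, the first term of \eqref{eq:n} is
\[
 \tfrac14\eps a^4\cQ v_1+O(\eps^2\rho)
   =\eps a^3\big(N-\av{N}\big)+O(\eps^2\rho).
\]
By \eqref{eq:mu} and \eqref{eq:balance}, the other two terms add up to
\[
 \eps\mu\big(-B_0'+3B_0a'/a\big)+O(\eps^2\mu\rho)
   =\eps\mu a^3\av{N}+O(\eps^2\mu\rho).
\]
Either $\mu=1$ or $N=\av{N}$. In both cases
$n=\eps\mu a^3N+O(\eps^2\mu\rho)$, which is the second line of
\eqref{eq:estimates}. Since $N\ge\rho$ and $a\ge a_-$, we have $n>0$
everywhere once $\eps_0$ is small enough.

As $u\to\pm\infty$, the weight $\rho$ tends to zero. Thus $w\to a_\pm$,
$\ell\to\I$ and $F\to B(\pm\infty)$, with derivatives up to order $j+4$.
Here $B(-\infty)=\mu m_-a_-^3$ and $|B(+\infty)-\mu m_+a_+^3|\le C\eps$.
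Comparison with \eqref{eq:kerr-data} gives the stated Kerr limits, with
$m_*=B(+\infty)/a_+^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a compact interval $I\subset(0,\infty)$, with $m_+$ in its
interior, such that $\tilde ma_+<m_-a_-$ for all $\tilde m\in I$. For
$\tilde m\in I$ the number
\[
 \kappa=\frac{\log(a_+/a_-)}{\log(m_-/\tilde m)}
\]
lies in $(0,1)$. Let $N_0=\e^{\sigma x^2}/\av{\e^{\sigma x^2}}$. As $\sigma$
runs through $\bR$, the mean $\av{x^2N_0}$ increases strictly from $0$ to
$1$. Choose $\sigma$ so that it equals $\kappa$. With
$\vartheta=\frac12(1+\tanh\tau)$, set
\[
 m=m_-(\tilde m/m_-)^{\vartheta},\qquad a=a_-(a_+/a_-)^{\vartheta},\qquad
 N=-m'N_0 .
\]
Then $\av{N}=-m'$ and $ma'/a=-\kappa m'=\av{x^2N}$. This is a radiation
history, and we may take for $\rho$ a small multiple of $\cosh^{-2}\tau$
which does not depend on $\tilde m$.

The functions $m$, $a$ and $N/\rho$, with all their derivatives, depend
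continuously on $\tilde m\in I$ in the uniform norm. Apply
Theorem~\ref{thm:history} with $\mu=1$. The constants in its proof are
uniform on $I$. For fixed $\eps$ the contraction depends continuously on
$\tilde m$, and hence so do its fixed point and the final mass $m_*$.
Since $|m_*-\tilde m|\le C\eps$, the intermediate value theorem gives, for
small $\eps$, a value of $\tilde m$ with $m_*=m_+$. The corresponding
metric has all four properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vaidya}]
Put $a=m^{-1/3}$, define $\tau$ by $\dd t=a\,\dd\tau$, and let
$N=\rho=-\dd m/\dd\tau$. This is an isotropic history with $B_0=1$. Let $g$
be given by Theorem~\ref{thm:history} with $\mu=1/\eps$. The metric
$\eps^2g$ also solves \eqref{eq:dust} with positive density, and its Kerr
limits have rotation parameters $\eps a_\pm$.

Use the coordinates $t$ and $R=\eps r/a$. By \eqref{eq:estimates} and
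\eqref{eq:w-final}, with $v_1=0$, the following limits are locally
uniform as $\eps\to0$:
\[
 \frac{\eps^2(r^2+\Sigma^2)}{w^2}\to R^2,\qquad
 \eps a\,\omega\to\dd t,\qquad \eps\Omega\to0,\qquad
 \frac{H}{a^2}\to\frac12-\frac{Ra_t}{a}-\frac mR .
\]
Also $\eps a^{-1}\dd r=\dd R+(Ra_t/a)\,\dd t$. The terms in $a_t$ cancel
in \eqref{eq:metric}, so $\eps^2g$ converges to \eqref{eq:vaidya}. Finally,
$n\to a^3N$, so the Ricci tensor converges to
$2N\,\dd t^2/(aR^2)=-2m_t\,\dd t^2/R^2$.
\end{proof}

\begin{remark}
Suppose that $\mu=1$ and $a_+<m_+$, so that $m-a$ has a positive lower
bound. In the Kerr metric,
$g^{-1}(\dd R,\dd R)=(R^2-2mR+a^2)/(R^2+a^2x^2)$ is negative at $R=m$. By
\eqref{eq:estimates}, the hypersurface $r=a(\eps u)m(\eps u)$ is therefore
spacelike for small $\eps$. Choose the time orientation in which
$-\partial_r$ is future-directed. The radiation is then ingoing, and no
future-directed causal curve leaves the region $r<am$. With this
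orientation, the solution describes a rotating black hole which
accretes null dust and grows from $g_{m_+,a_+}$ to $g_{m_*,a_+}$'s
counterpart at the other end, namely from the Kerr metric at
$u=+\infty$ to the heavier Kerr metric $g_{m_-,a_-}$ at $u=-\infty$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CK} M.~Carmeli and M.~Kaye,
\emph{Gravitational field of a radiating rotating body},
Ann. Physics \textbf{103} (1977), 97--120.

\bibitem{DT} P.~K. Dahal and D.~R. Terno,
\emph{Kerr--Vaidya black holes},
Phys. Rev. D \textbf{102} (2020), 124032.

\bibitem{DKS} G.~C. Debney, R.~P. Kerr and A.~Schild,
\emph{Solutions of the Einstein and Einstein--Maxwell equations},
J. Math. Phys. \textbf{10} (1969), 1842--1854.

\bibitem{Ganji} M.~Ganji,
\emph{Smooth quasi--Einstein lifts of locally embeddable three-dimensional
CR manifolds}, arXiv:2610.24455 (2026).

\bibitem{Herlt} E.~Herlt,
\emph{Kerr--Schild--Vaidya fields with axial symmetry},
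Gen. Relativity Gravitation \textbf{12} (1980), 1--7.

\bibitem{HLN} C.~D. Hill, J.~Lewandowski and P.~Nurowski,
\emph{Einstein's equations and the embedding of 3-dimensional CR manifolds},
Indiana Univ. Math. J. \textbf{57} (2008), 3131--3176.

\bibitem{Kerr} R.~P. Kerr,
\emph{Gravitational field of a spinning mass as an example of algebraically
special metrics}, Phys. Rev. Lett. \textbf{11} (1963), 237--238.

\bibitem{Kinnersley} W.~Kinnersley,
\emph{Field of an arbitrarily accelerating point mass},
Phys. Rev. \textbf{186} (1969), 1335--1336.

\bibitem{LNT} J.~Lewandowski, P.~Nurowski and J.~Tafel,
\emph{Einstein's equations and realizability of CR manifolds},
Classical Quantum Gravity \textbf{7} (1990), L241--L246.

\bibitem{MT} M.~Murenbeeld and J.~R. Trollope,
\emph{Slowly rotating radiating sphere and a Kerr--Vaidya metric},
Phys. Rev. D \textbf{1} (1970), 3220--3223.

\bibitem{NT} W.~Natorf and J.~Tafel,
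\emph{Asymptotic flatness and algebraically special metrics},
Classical Quantum Gravity \textbf{21} (2004), 5397--5407.

\bibitem{RRZ} I.~Robinson, J.~R. Robinson and J.~D. Zund,
\emph{Degenerate gravitational fields with twisting rays},
J. Math. Mech. \textbf{18} (1969), 881--892.

\bibitem{RS} L.~P. Rothschild and E.~M. Stein,
\emph{Hypoelliptic differential operators and nilpotent groups},
Acta Math. \textbf{137} (1976), 247--320.

\bibitem{SKMHH} H.~Stephani, D.~Kramer, M.~MacCallum, C.~Hoenselaers and
E.~Herlt, \emph{Exact solutions of Einstein's field equations}, 2nd ed.,
Cambridge University Press, 2003.

\bibitem{Vaidya} P.~C. Vaidya,
\emph{The gravitational field of a radiating star},
Proc. Indian Acad. Sci. A \textbf{33} (1951), 264--276.

\bibitem{VP} P.~C. Vaidya and L.~K. Patel,
\emph{Radiating Kerr metric},
Phys. Rev. D \textbf{7} (1973), 3590--3593.

\bibitem{Weinstein} A.~Weinstein,
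\emph{Generalized axially symmetric potential theory},
Bull. Amer. Math. Soc. \textbf{59} (1953), 20--38.

\bibitem{Whitney} H.~Whitney,
\emph{Differentiable even functions},
Duke Math. J. \textbf{10} (1943), 159--160.

\end{thebibliography}

\end{document}
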